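\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\IStilt}{\operatorname{\mathsf{IStilt}}}
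\newcommand{\qhs}{\operatorname{\mathsf{qhs}}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\std}{\Delta}
\newcommand{\costd}{\nabla}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Coresolution approach to characteristic tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every quasi-hereditary structure on a finite-dimensional algebra has a
characteristic tilting module. Adachi, Chan, Kimura and Tsukamoto proved that
the tilting modules obtained in this way are exactly the IS-tilting modules,
that is, those with a unitriangular matrix of composition multiplicities.
We give a short and elementary proof of their theorem over an arbitrary field.
It rests on one observation: in a minimal coresolution by summands of such a
module, a summand with maximal label occurs only in degree zero.

As an application, we recover Tsukamoto's extensions of the theorem to
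standardly stratified algebras and to self-orthogonal modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-hereditary algebras go back to the work of Cline, Parshall and Scott on
highest weight categories \cite{CPS88}. Their definition involves a partial
order $\unlhd$ on the set $\Lambda$ labelling the simple modules $S(x)$, and
this order determines the standard modules $\std(x)$. Orders with the same
standard modules are said to give the same \emph{quasi-hereditary structure}
\cite{FKR22}. Ringel \cite{R91} attached to each structure a tilting module
$T_{\unlhd}$, its \emph{characteristic tilting module}. Not every tilting
module is of this form, which raises the following question.

\begin{question}\label{quest}
Which tilting modules are characteristic?
\end{question}

Adachi, Chan, Kimura and Tsukamoto settled Question \ref{quest} by means of the
next notion. Here $e_x$ is a primitive idempotent corresponding to $S(x)$, and
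$\e_x$ is the sum of the $e_y$ with $y\ntriangleleft x$.

\begin{definition}[{\cite[Definition 1.2]{ACKT}}]\label{def:IS}
Let $T$ be a tilting $A$-module and $\unlhd$ a partial order on $\Lambda$.
Then $(T,\unlhd)$ is \emph{IS-tilting} if $T$ can be written as a sum
$\bigoplus_{x\in\Lambda}T(x)$ of indecomposable modules so that
$T(x)\e_x\cong S(x)\e_x$ as $\e_xA\e_x$-modules for every $x$.
The module $T$ is \emph{IS-tilting} if such an order exists.
\end{definition}

Our purpose is to give a simpler proof of their answer.

\begin{theorem}[Theorems \ref{thm:qh} and \ref{thm:bij}]\label{mainthm}
Let $A$ be a finite-dimensional algebra over a field.
\begin{itemize}
\item[(1)] For every IS-tilting $A$-module $(T,\unlhd)$, the pair $(A,\unlhd)$
is quasi-hereditary and $T\cong T_{\unlhd}$.
\item[(2)] A tilting $A$-module is characteristic if, and only if, it is
IS-tilting. The assignment $[\unlhd]\mapsto T_{\unlhd}$ is a poset isomorphism
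from the quasi-hereditary structures of $A$ to the IS-tilting $A$-modules.
\end{itemize}
\end{theorem}

Over an algebraically closed field, this is \cite[Theorems 1.3 and 3.22]{ACKT}.
The proof given there first shows that truncation by idempotents keeps $T$
tilting and keeps its surviving summands indecomposable, using the comparison of
$\Ext$-groups from \cite{APT92}. It then shows that $\End_A(T)$ is
quasi-hereditary, and returns to $A$ through Miyashita's double centraliser
theorem \cite{M86}. A separate induction identifies $T$ with $T_{\unlhd}$.

Tsukamoto \cite{T26} has since extended the theorem to arbitrary fields and to
standardly stratified algebras, and has shown that $\std(x)$ is the trace
$T(x)e_xA$. The tools set up for this in \cite[Sections 2 and 3]{T26} are
standardizable sets, costratifying systems, a closure theorem for the associated
filtration categories, and a criterion in terms of the reject in $T(x)$ of the
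lower summands.

The proof below needs neither set of tools, and it never leaves $\mod A$.
Let $x$ be maximal in $\Lambda$, and let
$0\to X\to C^0\to\cdots\to C^r\to0$ be a smallest coresolution of a module $X$
by modules in $\add T$. By Nakayama's lemma, $T(x)$ occurs only in $C^0$, and so
\[
Xe_xA=C^0e_xA\cong (T(x)e_xA)^{\oplus m}.
\]
For $X=e_xA$, this says that $T(x)e_xA$ is the standard module. For general $X$,
it gives the bottom layer of a standard filtration, and we repeat the argument
with $X/Xe_xA$. One induction thus filters both the projective modules and $T$.
No citation is needed to show that $(A,\unlhd)$ is quasi-hereditary. Ringel's
description of $T_{\unlhd}$ is used afterwards, to compare it with $T$.

The theorems in this paper are due to \cite{ACKT} and \cite{T26}; our
contribution is the proof. Several of its ingredients have precedents.
Lemma \ref{lem:cores} belongs to the theory of \cite{AB89,AR91}. Descending
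through idempotent quotients is the viewpoint of \cite[Appendix]{R91}, where the
tilting property over every quotient is part of the hypothesis. Minimal
complexes of tilting modules are studied in \cite{G23} when a highest weight
structure is already given. The trace formula for $\std(x)$ is
\cite[Theorem 1.2(2)]{T26}, and the nilpotency argument in Lemma \ref{lem:key}
also appears in \cite[Section 3]{T26}, where it splits epimorphisms between
powers of an indecomposable module.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and standard facts.
Theorem \ref{mainthm} is proved in Section \ref{sec:main}, the core being
Lemma \ref{lem:key}, Proposition \ref{prop:step} and Theorem \ref{thm:filt}.
Section \ref{sec:appl}, on which the proof does not depend, derives two results
of \cite{T26}.

\section{Preliminaries}\label{sec:prelim}

We fix a finite-dimensional algebra $A$ over an arbitrary field $\Bbbk$ and work
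in the category $\mod A$ of finite-dimensional right $A$-modules. The simple
modules are $S(x)$ for $x\in\Lambda$. Choose orthogonal primitive idempotents
$e_x$ such that $P(x):=e_xA$ is the projective cover of $S(x)$. The functor
$M\mapsto Me_x$ is exact, and $Me_x\neq0$ exactly when the composition
multiplicity $[M:S(x)]$ is non-zero. We write $\add M$ for the class of direct
summands of finite sums of copies of $M$. For a set $\mathcal X$ of modules,
$\filt(\mathcal X)$ is the class of modules having a finite filtration with
factors in $\mathcal X$.

\subsection{Partial orders and triangular modules}

Let $\unlhd$ be a partial order on $\Lambda$, with strict part $\lhd$. A subset
$\Gamma\subseteq\Lambda$ is a \emph{down-set} if $y\unlhd x\in\Gamma$ implies
$y\in\Gamma$. For such a set, put
\[
J_\Gamma:=\sum_{y\notin\Gamma}Ae_yA .
\]
Then $M/MJ_\Gamma$ is the largest quotient of $M$ whose composition factors all
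have labels in $\Gamma$.

\begin{definition}[\cite{T26}]
Let $T=\bigoplus_{x\in\Lambda}T(x)$ with every $T(x)$ indecomposable. The pair
$(T,\unlhd)$ is \emph{triangular} if $[T(x):S(y)]\neq0$ only for $y\unlhd x$.
It is \emph{unitriangular} if in addition $[T(x):S(x)]=1$ for all $x$.
\end{definition}

The exact functor $M\mapsto M\e_x$ kills $S(y)$ for $y\lhd x$, and sends the
other simple modules to pairwise non-isomorphic simple $\e_xA\e_x$-modules.
Hence, as observed in \cite{ACKT}, a pair $(T,\unlhd)$ is IS-tilting precisely
when $T$ is tilting and $(T,\unlhd)$ is unitriangular.

\subsection{Tilting modules and coresolutions}

For a module $M$, let $\cores M$ be the class of modules $X$ that have a
\emph{coresolution} in $\add M$, by which we mean an exact sequence
\[
0\to X\to C^0\to C^1\to\cdots\to C^r\to0\qquad\text{with all }C^i\in\add M.
\]

\begin{definition}
A module $T$ is \emph{tilting} if
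\begin{itemize}
\item[(T1)] $T$ has finite projective dimension,
\item[(T2)] $\Ext_A^{>0}(T,T)=0$, and
\item[(T3)] $A\in\cores T$.
\end{itemize}
Following \cite{HU05}, basic tilting modules are ordered by setting
$T_1\leq T_2$ when $\Ext^{>0}_A(T_2,T_1)=0$.
\end{definition}

The next lemma is well known (cf.\ \cite{AB89,AR91}). We prove it so that the
argument is self-contained.

\begin{lemma}\label{lem:cores}
Let $M$ be a module with $\Ext_A^{>0}(M,M)=0$.
\begin{itemize}
\item[(1)] If $\Ext_A^{>0}(M,N)=0$, then $\Ext_A^{>0}(X,N)=0$ for all
$X\in\cores M$.
\item[(2)] $\cores M$ is closed under kernels of epimorphisms.
\item[(3)] $\cores M$ is closed under direct summands.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Shift dimensions along a coresolution of $X$.

(2) Let $f:Y\to Z$ be surjective, and let $C$ and $D$ be coresolutions of $Y$
and $Z$. All cocycle modules of $C$ lie in $\cores M$. So by (1), $f$ extends
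degree by degree to a chain map $C\to D$. Its shifted mapping cone
$C^0\to C^1\oplus D^0\to C^2\oplus D^1\to\cdots$ has cohomology $\Ker f$ in
degree $0$, $\Cok f=0$ in degree $1$, and zero elsewhere. It is therefore a
coresolution of $\Ker f$.

(3) Let $W=X\oplus X'$ have a coresolution $C$ of length $r$. We use induction
on $r$, the case $r=0$ being clear. For $r>0$, regard $W$ as a submodule of
$C^0$. The exact sequence
\[
0\to C^0\to (C^0/X)\oplus (C^0/X')\to C^0/W\to0
\]
splits by (1). Thus $C^0/X$ is a summand of $C^0\oplus(C^0/W)$, which has a
coresolution of length $r-1$. By induction $C^0/X\in\cores M$, and hence
$X\in\cores M$.
\end{proof}

\subsection{Quasi-hereditary algebras and Ringel's theorem}

The \emph{standard module} $\std(x)$ is the largest quotient of $P(x)$ whose
composition factors $S(y)$ all satisfy $y\unlhd x$. The \emph{costandard module}
$\costd(x)$ is the largest submodule of the injective hull of $S(x)$ with the
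same property. We write $\std$ and $\costd$ for the sets of these modules.

\begin{definition}[\cite{CPS88}]
We say that $(A,\unlhd)$ is \emph{quasi-hereditary} if, for every $x\in\Lambda$,
\begin{itemize}
\item[(qh1)] $[\std(x):S(x)]=1$, and
\item[(qh2)] the kernel of $P(x)\to\std(x)$ lies in
$\filt(\std(y)\mid y\rhd x)$.
\end{itemize}
\end{definition}

Two such orders are identified when they give isomorphic modules $\std(x)$ for
every $x$. The resulting classes $[\unlhd]$ are the \emph{quasi-hereditary
structures}. They form a poset $\qhs A$, in which
$[\unlhd_1]\preceq[\unlhd_2]$ means $\filt(\std_2)\subseteq\filt(\std_1)$; see
\cite{FKR22}.

The following classical facts are the only results quoted in the proof of
Theorem \ref{mainthm}. They are due to Ringel \cite{R91}; see also \cite{DR92}
and \cite[Appendix]{D98}.

\begin{proposition}\label{prop:ringel}
Let $(A,\unlhd)$ be quasi-hereditary.
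\begin{itemize}
\item[(1)] $\filt(\costd)=\{Y\mid\Ext^1_A(\std(x),Y)=0\text{ for all }
x\in\Lambda\}$.
\item[(2)] $\filt(\std)\cap\filt(\costd)=\add T_{\unlhd}$ for a basic tilting
module $T_{\unlhd}=\bigoplus_{x\in\Lambda}T_{\unlhd}(x)$, called the
\emph{characteristic tilting module}, and $(T_{\unlhd},\unlhd)$ is
unitriangular.
\item[(3)] $\filt(\std)=\{X\mid\Ext_A^{>0}(X,T_{\unlhd})=0\}$.
\end{itemize}
\end{proposition}

\section{Quasi-hereditary structures via coresolutions}\label{sec:main}

We now prove Theorem \ref{mainthm}. In the first two subsections, $(T,\unlhd)$
is a triangular pair such that $T$ satisfies (T2). For a down-set $\Gamma$, put
\[
T(\Gamma):=\bigoplus_{y\in\Gamma}T(y)\qquad\text{and}\qquad
\calC_\Gamma:=\cores T(\Gamma).
\]
Lemma \ref{lem:cores} applies to each class $\calC_\Gamma$.

\subsection{Removing a maximal element}

Fix a down-set $\Gamma$ and a maximal element $x$ of $\Gamma$, and let
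$\Gamma':=\Gamma\setminus\{x\}$. Triangularity gives $T(\Gamma')e_x=0$. Every
module in $\calC_{\Gamma'}$ embeds in a module in $\add T(\Gamma')$, so
\begin{equation}\label{eq:kill}
Ye_x=0\quad\text{for all }Y\in\calC_{\Gamma'}.
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $T(x)e_x\neq0$. Then every $X\in\calC_\Gamma$ fits into an exact
sequence
\[
0\to X\to T(x)^{\oplus m}\oplus T'\to Y\to0
\]
with $m\geq0$, $T'\in\add T(\Gamma')$ and $Y\in\calC_{\Gamma'}$.
\end{lemma}

\begin{proof}
Choose a coresolution $(C,d)$ of $X$ in $\add T(\Gamma)$ of least total
dimension, and write each $C^i$ as a direct sum of modules $T(y)$ with
$y\in\Gamma$. It suffices to show that $T(x)$ does not occur in $C^i$ for $i>0$,
since we can then take $Y=C^0/X$.

No component $L\to L'$ of $d$ between two of these summands is an isomorphism.
Otherwise $d|_L$ would be a split monomorphism, and dividing $C$ by the acyclic
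subcomplex $L\to d(L)$ would give a smaller coresolution. Hence all components
$T(x)\to T(x)$ of $d$ lie in the radical $R$ of the local algebra
$\End_A(T(x))$.

Suppose that $T(x)$ occurs in some $C^i$ with $i>0$, and take the largest such
$i$. Put $V:=T(x)e_x$. By \eqref{eq:kill} we have $C^{i+1}e_x=0$, so the map
$C^{i-1}e_x\to C^ie_x$ is surjective. Again by \eqref{eq:kill}, this is a map
$V^{\oplus a}\to V^{\oplus b}$ with $b>0$, given by a matrix with entries in
$R$. Thus $V=RV$. This is impossible, because $R$ is nilpotent and $V\neq0$.
\end{proof}

We use the lemma twice: once to identify $\std(x)$, and once to remove the
copies of $\std(x)$ from an arbitrary module in $\calC_\Gamma$.

\begin{proposition}\label{prop:step}
Suppose that $Q:=P(x)/P(x)J_\Gamma$ belongs to $\calC_\Gamma$.
\begin{itemize}
\item[(1)] We have $Q=\std(x)\cong T(x)e_xA$.
\item[(2)] For every $X\in\calC_\Gamma$, the submodule $Xe_xA$ is a direct sum
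of copies of $\std(x)$, and $X/Xe_xA\in\calC_{\Gamma'}$.
\end{itemize}
\end{proposition}

\begin{proof}
The module $Q$ has simple top $S(x)$ and embeds in a module in $\add T(\Gamma)$.
So $T(x)e_x\neq0$ by \eqref{eq:kill}. Put $U:=T(x)e_xA$.

Given $X\in\calC_\Gamma$, regard it as a submodule of
$T(x)^{\oplus m}\oplus T'$ as in Lemma \ref{lem:key}. Since $T'e_x=0$ and
$Ye_x=0$, we have $Xe_x=(T(x)e_x)^{\oplus m}$. Therefore
\begin{equation}\label{eq:trace}
Xe_xA=U^{\oplus m},
\end{equation}
and dividing by this submodule gives an exact sequence
\begin{equation}\label{eq:quot}
0\to X/Xe_xA\to (T(x)/U)^{\oplus m}\oplus T'\to Y\to0 .
\end{equation}

(1) Take $X=Q$. As $Q=Qe_xA$ is indecomposable, \eqref{eq:trace} gives $m=1$ and
$Q\cong U\subseteq T(x)$. So every composition factor $S(y)$ of $Q$ has
$y\unlhd x$. Since $\Gamma$ contains all $y\unlhd x$, it follows that
$Q=\std(x)$.

(2) The first assertion follows from \eqref{eq:trace} and (1). For $X=Q$, the
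sequence \eqref{eq:quot} reads $(T(x)/U)\oplus T'\cong Y$, so
$T(x)/U\in\calC_{\Gamma'}$ by Lemma \ref{lem:cores}(3). Hence, for arbitrary
$X$, the middle and right-hand terms of \eqref{eq:quot} lie in
$\calC_{\Gamma'}$. By Lemma \ref{lem:cores}(2), so does $X/Xe_xA$.
\end{proof}

\subsection{Construction of standard filtrations}

Iterating Proposition \ref{prop:step} gives all the filtrations that we need.

\begin{theorem}\label{thm:filt}
Let $(T,\unlhd)$ be a triangular pair such that $T$ satisfies {\rm(T2)} and
{\rm(T3)}.
\begin{itemize}
\item[(1)] For every $x\in\Lambda$, we have $\std(x)\cong T(x)e_xA$ and
$\std(x)\in\cores T$.
\item[(2)] $(A,\unlhd)$ satisfies {\rm(qh2)}.
\item[(3)] $\cores T\subseteq\filt(\std)$.
\end{itemize}
\end{theorem}

\begin{proof}
By (T3) and Lemma \ref{lem:cores}(3), each $P(x)$ lies in $\cores T$. We claim
that, for every down-set $\Gamma$,
\begin{equation}\label{eq:claim}
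X/XJ_\Gamma\in\calC_\Gamma\quad\text{and}\quad
XJ_\Gamma\in\filt(\std(y)\mid y\notin\Gamma)\qquad
\text{for all }X\in\cores T.
\end{equation}
We use descending induction on $|\Gamma|$, starting from $J_\Lambda=0$. Given a
down-set $\Gamma'\neq\Lambda$, choose $x$ minimal in $\Lambda\setminus\Gamma'$.
Then $\Gamma:=\Gamma'\cup\{x\}$ is a down-set in which $x$ is maximal, and
\eqref{eq:claim} holds for $\Gamma$ by induction. The case $X=P(x)$ supplies the
hypothesis of Proposition \ref{prop:step}. For any $X\in\cores T$, the module
$\overline X:=X/XJ_\Gamma\in\calC_\Gamma$ satisfies
\[
\overline Xe_xA=XJ_{\Gamma'}/XJ_\Gamma\qquad\text{and}\qquad
\overline X/\overline Xe_xA\cong X/XJ_{\Gamma'}.
\]
So Proposition \ref{prop:step}(2) gives \eqref{eq:claim} for $\Gamma'$, which
proves the claim.

Now fix $x\in\Lambda$. It is maximal in the down-set
$\Gamma=\Lambda\setminus\{y\mid y\rhd x\}$. For this $\Gamma$ and $X=P(x)$,
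the claim and Proposition \ref{prop:step}(1) give (1) and (2). For
$\Gamma=\emptyset$, we have $XJ_\Gamma=X$, and the claim gives (3).
\end{proof}

\begin{example}
Let $A$ be the path algebra of $1\to2\to3$ modulo the path of length two, and let
$1\lhd2\lhd3$. The modules $T(1)=S(1)$, $T(2)=P(1)$ and $T(3)=P(2)$ form an
IS-tilting module. The smallest coresolution of $P(3)$ is
\[
0\to P(3)\to T(3)\to T(2)\to T(1)\to0 ,
\]
and $T(3)$ occurs only in degree zero. We read off that
$\std(3)\cong T(3)e_3A\cong S(3)$. The last two terms coresolve
$T(3)/T(3)e_3A\cong S(2)$, which is the module $Q$ of the next step.
\end{example}

\subsection{IS-tilting modules are characteristic}

We now add the condition $[T(x):S(x)]=1$, which has not been used so far.

\begin{theorem}\label{thm:qh}
Let $(T,\unlhd)$ be IS-tilting or, more generally, a unitriangular pair such
that $T$ satisfies {\rm(T2)} and {\rm(T3)}. Then $(A,\unlhd)$ is
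quasi-hereditary, and $T(x)\cong T_{\unlhd}(x)$ for all $x\in\Lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:filt}, (qh2) holds and $\std(x)$ embeds in $T(x)$. The
latter gives (qh1), so $(A,\unlhd)$ is quasi-hereditary.

We have $T\in\filt(\std)$ by Theorem \ref{thm:filt}(3). Since
$\std(x)\in\cores T$, Lemma \ref{lem:cores}(1) gives $\Ext_A^1(\std(x),T)=0$ for
all $x$. Hence $T\in\add T_{\unlhd}$ by Proposition \ref{prop:ringel}(1) and
(2). Each $T(x)$ is thus isomorphic to some $T_{\unlhd}(y)$, and comparing
composition factors gives $x\unlhd y\unlhd x$.
\end{proof}

Write $\IStilt A$ for the poset of isomorphism classes of IS-tilting
$A$-modules. What remains is the formal passage from modules to structures
(cf.\ \cite[Lemmas 2.18 and 2.20]{FKR22}).

\begin{theorem}\label{thm:bij}
The assignment $[\unlhd]\mapsto T_{\unlhd}$ is an isomorphism of posets
$\qhs A\to\IStilt A$.
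\end{theorem}

\begin{proof}
By Proposition \ref{prop:ringel}(1) and (2), the module $T_{\unlhd}$ is
IS-tilting and depends only on $\std$. So the map is well defined, and it is
surjective by Theorem \ref{thm:qh}. Take $[\unlhd_1],[\unlhd_2]\in\qhs A$, with
standard modules $\std_1,\std_2$ and characteristic tilting modules $T_1,T_2$.

Suppose that $T_1\cong T_2$. Then $T_1(x)\cong T_2(\sigma x)$ for some
permutation $\sigma$ of $\Lambda$. As $S(\sigma x)$ occurs in this module, we
have $\sigma x\unlhd_1x$ for all $x$, and so $\sigma$ is the identity.
Theorem \ref{thm:filt}(1) now gives $\std_1(x)\cong\std_2(x)$ for all $x$. Thus
the map is injective.

If $\filt(\std_2)\subseteq\filt(\std_1)$, then $T_2\in\filt(\std_1)$, so
$T_1\leq T_2$ by Proposition \ref{prop:ringel}(3). Conversely, let
$T_1\leq T_2$. Since $\std_2(x)\in\cores T_2$, Lemma \ref{lem:cores}(1) gives
$\Ext_A^{>0}(\std_2(x),T_1)=0$ for all $x$. Hence
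$\filt(\std_2)\subseteq\filt(\std_1)$, again by
Proposition \ref{prop:ringel}(3).
\end{proof}

Theorems \ref{thm:qh} and \ref{thm:bij} together prove Theorem \ref{mainthm}.

\begin{remark}
In \cite[Section 3]{ACKT}, the definition of IS-tilting carries a further
condition, which is shown there to be redundant: $T(x)e$ must be indecomposable
over $eAe$ whenever $e=\sum_{y\notin\Gamma}e_y$ for a down-set $\Gamma$ not
containing $x$. This also follows from \eqref{eq:claim}, so our proof covers
both versions of the definition.

Indeed, put $N:=T(x)J_\Gamma$, so that $Ne=T(x)e\neq0$. As
$T(x)/N\in\calC_\Gamma$, every map $N\to T(x)$ extends to $T(x)$ by
Lemma \ref{lem:cores}(1). By (qh2), each $\std(y)$ with $y\notin\Gamma$ has a
projective presentation in $\add eA$. By the horseshoe lemma so does $N$, and
hence $\Hom_A(N,T(x))\cong\Hom_{eAe}(Ne,T(x)e)$. Therefore restriction is a
surjective ring homomorphism $\End_A(T(x))\to\End_{eAe}(T(x)e)$, and its target
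is local.
\end{remark}

\section{Application: weaker hypotheses}\label{sec:appl}

We finish by deducing two results of Tsukamoto. The first drops the
multiplicity condition. A pair $(A,\unlhd)$ satisfying (qh2) is called
\emph{standardly stratified}. It again has a characteristic tilting module
$T_{\unlhd}$. This is a basic tilting module with $|\Lambda|$ indecomposable
summands, and $\add T_{\unlhd}$ consists of those $Y\in\filt(\std)$ with
$\Ext_A^1(\std(x),Y)=0$ for all $x$; see \cite{AHLU00} and
\cite[Section 2.4]{T26}.

\begin{corollary}[{\cite[Theorem 1.2]{T26}}]
If $T$ is tilting and $(T,\unlhd)$ is triangular, then $(A,\unlhd)$ is
standardly stratified and $T\cong T_{\unlhd}$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:filt} and Lemma \ref{lem:cores}(1) show that (qh2) holds and
that $T\in\add T_{\unlhd}$. By Theorem \ref{thm:filt}(1), $x$ is the greatest
label of a composition factor of $T(x)$. So the $|\Lambda|$ modules $T(x)$ are
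pairwise non-isomorphic, and $T\cong T_{\unlhd}$.
\end{proof}

The second result keeps the multiplicity condition and drops (T1) and (T3).

\begin{corollary}[\cite{T26}]
If $(T,\unlhd)$ is unitriangular and $\Ext_A^{>0}(T,T)=0$, then $(A,\unlhd)$ is
quasi-hereditary and $T\cong T_{\unlhd}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:qh}, we only have to check (T3). Since $T$ satisfies (T2),
the natural functor
$\mathsf K^{\mathrm b}(\add T)\to\mathsf D^{\mathrm b}(\mod A)$ is fully
faithful \cite[Lemma III.2.1]{H88}. Its essential image is therefore a
triangulated subcategory. By unitriangularity and induction along $\unlhd$, this
subcategory contains every $S(x)$, and so it contains $A$. Thus there is a
bounded complex $C$ in $\add T$ whose only non-zero cohomology is
$H^0(C)\cong A$. The module $Z:=\Ker(C^0\to C^1)$ lies in $\cores T$, and the
surjection $Z\to A$ splits. Hence $A\in\cores T$ by Lemma \ref{lem:cores}(3).
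\end{proof}

\end{document}
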